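\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bo}{\boldsymbol{0}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\rate}{\mathsf{R}_{k,\ell}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{The Asymptotic Rate of Duplication-Correcting Codes for Nanopore Sequencing, for All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $q$-ary sequence is read through the compositions of its windows of length $\ell$, and the reading suffers tandem duplications of length $k$. Yu, Ye and Schwartz found the optimal rate and redundancy for this channel when $\ell|k$. We remove that restriction. For an unbounded number of errors, we determine the rate for all $q$, $k$ and $\ell$ as the root of a geometrically convergent renewal equation, and attain it with polynomial-time codes. For each $q$, we also give a closed-form expression for one minus the rate, correct up to a constant factor for all $k$ and $\ell$. It has a phase transition: over four letters, the known upper bound is asymptotically sharp when $\ell/k$ is below $1.869\ldots$, and underestimates the loss exponentially above it. For a constant number of errors, $t$, the optimal redundancy is always $t\log_q n+O(1)$.
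\end{abstract}

\begin{IEEEkeywords}
DNA storage, nanopore sequencing, tandem duplication, zero-error capacity
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{D}{NA} is a dense and durable storage medium, and nanopore sequencers are a cheap and portable way of reading it. Such a device senses several adjacent bases at once while the molecule moves through a pore. The molecule sometimes slips backwards, and then part of it is measured twice.

Models for this process were developed in~\cite{Mao}. In the model of~\cite{Ban1}, the reader sees the composition of each window of length $\ell$. Substitutions and deletions in this model were treated in~\cite{Ban1,Ban2}. Constrained codes against backtracking and skipping appear in~\cite{Chee}, and deletions of windows that are read in full were recently studied in~\cite{Xie,YeGe}. For sequences read letter by letter, optimal codes correcting any number of duplications of length $k$ were found in~\cite{Jain}, and the optimal redundancy for $t$ duplications in~\cite{KT}.

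The closest work is that of Yu, Ye and Schwartz~\cite{YYS}, who studied duplications of length $k$ in the vector of compositions. Let $\rate$ be the optimal asymptotic rate when the number of errors is unbounded. For $k,\ell\geq2$, they proved an upper bound on $\rate$ and showed that it is attained when $\ell|k$. In the other cases their bounds may be far apart. For example, if $q$ is fixed and $\ell$ is proportional to $k$, they place the loss $1-\rate$ only between $\Omega(q^{-k-\ell})$ and $O(1/k)$. For $t$ errors they achieved redundancy $t\log_q n+O(1)$, and proved it optimal when $\ell|k$.

We treat all parameters in both regimes. First, we determine $\rate$ exactly by a renewal equation (Theorem~\ref{th:exact}). In general the equation involves an infinite series, but it yields the digits of the rate in polynomial time. It shows that the upper bound of~\cite{YYS} is attained only when $\ell|k$, and it corrects the value stated there for $k=1$. Second, our main result (Theorem~\ref{th:main}) is that for every fixed $q$, uniformly in $k$ and $\ell$,
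\[
1-\rate=\Theta\left(q^{-k-\ell}+\frac1{k^{q-1}}\left(\frac{q^2+q-1}{q^5}\right)^{k}\left(1+\frac{(q-1)^3}{(q^2+q-1)^2}\right)^{\max(2k-\ell,0)}\right).
\]
The first term comes from the periodic factors identified in~\cite{YYS}. The second comes from transpositions of adjacent letters that backtracking can hide. It does not vanish as $\ell\to\infty$. Third, we show that $t\log_q n+O(1)$ is the optimal redundancy for all $k$ and $\ell$ (Theorem~\ref{th:bounded}).

Section~\ref{sec:prelim} fixes notation and recalls known tools. Sections~\ref{sec:unbounded} and~\ref{sec:bounded} deal with an unbounded and a constant number of errors, respectively. Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $q\geq2$, $k\geq1$ and $\ell\geq2$, since $\ell=1$ is settled in~\cite{Jain,KT}. We put
\[K=k+\ell-1.\]
We write $[i,j]=\{i,\dots,j\}$, $[n]=[1,n]$, and $\bx[i,j]=(x_i,\dots,x_j)$. For $\bx\in\Z_q^n$, let $e_i=\sz_{x_i}$ for $i\in[n]$ and $e_i=0$ otherwise, where $\sz_0,\dots,\sz_{q-1}$ are formal variables. Define
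\[
R_i=e_{i-\ell+1}+\dots+e_i,\qquad d_i=R_i-R_{i-1}=e_i-e_{i-\ell},\qquad y_i=R_i-R_{i-k}=d_{i-k+1}+\dots+d_i.
\]
The \emph{$\ell$-read vector} of $\bx$ is $(R_1,\dots,R_{n+\ell-1})$, and its \emph{derivative} is $(y_1,\dots,y_{n+\ell-1})$. Primed symbols refer to a second sequence $\bx'$.

A tandem duplication replaces a factor of length $k$ of the read vector by two copies of it. A code $\mathcal{C}\subseteq\Z_q^n$ corrects $t$ errors if no vector arises from the read vectors of two distinct codewords by at most $t$ duplications each. Its redundancy is $n-\log_q|\mathcal{C}|$. Let $M(n)$ be the largest size of a code correcting any number of errors, and let $\rate=\lim\frac1n\log_qM(n)$. We shall see that this limit exists.

Let $\mu_k$ reduce the length of each maximal run of zeros modulo $k$. The \emph{nucleus} of $\bx$ is the image of its derivative under $\mu_k$. A sequence is \emph{fine} if it has no $k$-periodic factor of length $K+k$. Let $\bar\lambda$ be the largest real root of $x^{K+1}-qx^K+q-1$.

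\begin{lemma}[{\cite[Section III]{YYS}, building on~\cite{Jain}}]
\label{lem:known}
\begin{enumerate}
\item A duplication amounts to inserting $0^k$ into the derivative, anywhere after its first $k$ entries. Moreover, $M(n)$ equals the number of nuclei of sequences in $\Z_q^n$.
\item Deleting $k$ consecutive letters from a $k$-periodic factor of length $K+k$ undoes one duplication in the read vector.
\item There are $\bar\lambda^{n+o(n)}$ fine sequences of length $n$. If $\ell|k$, then $\rate=\log_q\bar\lambda$.
\end{enumerate}
\end{lemma}

We also use two standard results from probability.

\begin{lemma}[{Local Lemma, \cite[Lemma 5.1.1]{AS}}]
\label{lem:lll}
Let $A_1,\dots,A_N$ be events depending on independent variables, and write $i\sim j$ if $i\neq j$ and $A_i,A_j$ share a variable. If $c_i\in[0,1)$ satisfy $\Pr(A_i)\leq c_i\prod_{j\sim i}(1-c_j)$ for all $i$, then with probability at least $\prod_i(1-c_i)$ no $A_i$ occurs.
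\end{lemma}

\begin{lemma}[{Local limit theorem, \cite[\S7]{Spitzer}}]
\label{lem:llt}
Let $S_N$ be a sum of $N$ independent copies of a bounded random vector of mean zero, whose support contains $0$ and generates a lattice of rank $a$. Then $\Pr(S_N=v)=O(N^{-a/2})$ uniformly in $v$. For fixed $C$ and large $N$, also $\Pr(S_N=v)=\Omega(N^{-a/2})$ uniformly over lattice points with $|v|\leq C\sqrt N$.
\end{lemma}

\section{Correcting an Unbounded Number of Errors}
\label{sec:unbounded}

We first describe how two sequences with the same nucleus are related. We use this to find the exact rate, and then to estimate it in closed form.

The \emph{state} of $\bx$ at $i$ is $\bx[i-K,i-1]$. Given this state, $x_i$ and $y_i$ determine each other. We view a sequence of length $m+K$ as a walk of $m$ \emph{steps} on states, with \emph{labels} $y_{K+1},\dots,y_{K+m}$.

\begin{definition}
Two sequences are \emph{equivalent} if they have the same first state, the same last state, and label words with the same image under $\mu_k$.
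\end{definition}

The map $\mu_k$ gives normal forms in the free product of a free monoid and a cyclic group of order $k$. Hence common prefixes and suffixes of label words may be attached or cancelled. In particular, replacing a factor by an equivalent one preserves equivalence. Also, two sequences with the same first and last states are equivalent if and only if they have the same nucleus.

The \emph{alignment} of equivalent sequences $\bx,\bx'$ is the following path, starting at $(K+1,K+1)$. At a point $(i,i')$ with $y_i=y'_{i'}$, we make a \emph{match} and move to $(i+1,i'+1)$. Otherwise, unless both label words are exhausted, exactly one unread part begins with $0^k$, since the unread parts have the same image under $\mu_k$. We then make a \emph{skip}: an X-skip to $(i+k,i')$, or a Y-skip to $(i,i'+k)$.

\begin{lemma}
\label{lem:align}
Suppose a path starts at equal states, and consists of matches of equal labels and skips over $0^k$. Then at each of its points $(i,i')$:
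\begin{enumerate}
\item $R_{i-j}=R'_{i'-j}$ for all $j\in[k]$.
\item If a match follows, then either $x_{i-\ell}=x'_{i'-\ell}$ and $x_i=x'_{i'}$, or $x_i=x_{i-\ell}\neq x'_{i'-\ell}=x'_{i'}$.
\item If the states differ, then $x_{i-j}\neq x'_{i'-j}$ for some $j\in[\ell]$. For every such $j$, the two states are constant on the positions congruent modulo $\ell$ to $i-j$ and $i'-j$, respectively.
\end{enumerate}
In particular, a match keeps equal states equal and different states different.
\end{lemma}

\begin{IEEEproof}
The first claim follows by induction from $R_i=R_{i-k}+y_i$. It gives $d_{i-j}=d'_{i'-j}$ for $j\in[k-1]$, and also for $j=0$ at a match. Now $\sz_a-\sz_b=\sz_{a'}-\sz_{b'}$ holds only if $(a,b)=(a',b')$, or $a=b$ and $a'=b'$. The other claims follow.
\end{IEEEproof}

Let $\bo$ be the all-zero state. A sequence is \emph{closed} if its first and last states are $\bo$. A \emph{loop} is a sequence $\bo\bu\bo$, where $\bu$ begins and ends with a nonzero letter and does not contain $\bo$. Let $p_m$ be the number of nuclei of loops whose shortest loop has $m$ steps, and put
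\[P(z)=\sum_mp_mz^m,\qquad T(z)=1+z+\dots+z^{k-1}.\]
The next proof follows the classical renewal method, as in Kesten's work on self-avoiding walks~\cite{Kesten}.

\begin{theorem}
\label{th:exact}
For all $q,k,\ell$, the equation $P(z)T(z)=1$ has a unique positive root $1/\lambda$, and $\lambda>1$. As $n\to\infty$ we have $M(n)=\Theta(\lambda^n)$, so
\[\rate=\log_q\lambda.\]
Moreover, $p_m=O(\gamma^m)$ for some $\gamma<\lambda$.
\end{theorem}

\begin{IEEEproof}
Let $a_m$ count the equivalence classes whose shortest member has $m$ steps, and let $b_m$ count the closed ones among them. Factors of shortest members are shortest, so $a_{m+m'}\leq a_ma_{m'}$. By Fekete's lemma, $\lambda=\lim a_m^{1/m}$ exists and $a_m\geq\lambda^m$. Fixing the two end states, and using the map $\bx\mapsto\bo\bx\bo$, we get
\begin{equation}
\label{eq:compare}
q^{-2K}a_{n-K}\leq M(n)\leq\sum_{m\leq n}a_m,\qquad b_m\leq a_m\leq q^{2K}\sum_{j\leq m+2K}b_j.
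\end{equation}

A closed walk splits into loops and idle steps $\bo\to\bo$. An idle step has label $0$, and every other step into or out of $\bo$ has a nonzero label. So a skip either consists of $k$ idle steps or does not touch $\bo$. By Lemma~\ref{lem:align}(1), at each point of an alignment one state is $\bo$ exactly when the other is. Thus two closed sequences are equivalent if and only if their loops are equivalent one by one, and the corresponding numbers of idle steps agree modulo $k$. Therefore
\begin{equation}
\label{eq:renewal}
B(z):=\sum_mb_mz^m=T(z)\sum_{j\geq0}\big(P(z)T(z)\big)^j.
\end{equation}

The loops $\bo1\bo$ and $\bo11\bo$ have different nuclei, because only the second has a window with two ones. So $P(1)\geq2$, the series $B$ diverges at some $z<1$, and $\lambda>1$. By~\eqref{eq:compare}, $B(z)$ and $\sum a_mz^m$ converge at the same points of $(0,1)$. Hence $B(z)$ is finite for $z<1/\lambda$ and infinite at $1/\lambda$. By monotone convergence, $P(1/\lambda)T(1/\lambda)=1$. The root is unique by monotonicity.

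The coefficients of $P(z/\lambda)T(z/\lambda)$ thus form a probability distribution. The coefficients of the sum of its powers are renewal probabilities, so they are at most $1$. Hence $b_m=O(\lambda^m)$, and~\eqref{eq:compare} gives $M(n)=\Theta(\lambda^n)$.

Finally, let $\tilde a_m$ count the classes having a shortest member that has $m$ steps and avoids $\bo$. This sequence is submultiplicative too. The map $\bx\mapsto\bo1\bx1\bo$ gives $\tilde a_m\leq q^{2K}\sum_{j\leq m+2K+2}p_j$. Since $P(1/\lambda)$ is finite, so is $\sum\tilde a_m\lambda^{-m}$. Thus $\tilde a_m<\lambda^m$ for some $m\geq 1$, and submultiplicativity gives $\tilde a_m=O(\gamma^m)$ with $\gamma<\lambda$. Removing the first and last letters of a shortest loop shows that $p_m\leq\tilde a_{m-2}$.
\end{IEEEproof}

\begin{corollary}
\label{cor:strict}
We have $\rate\leq\log_q\bar\lambda$, with equality if and only if $\ell|k$.
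\end{corollary}

\begin{IEEEproof}
Shortest members are fine, so Lemma~\ref{lem:known} gives the inequality, as well as equality when $\ell|k$. Suppose $\ell\nmid k$, and consider the loop with $\bu=(10^{\ell-1})^j1$ for a large $j$. It has no two ones at distance $k$ and no $K+k$ consecutive zeros, so it is fine. It is not shortest, since removing $k$ periods removes $0^{k\ell}$ from its labels. So the generating function $\tilde P$ of all fine loops satisfies $\tilde PT>1$ at $1/\lambda$, and hence at some $z<1/\lambda$.

A $k$-periodic factor containing $\bo$ is all zero. Hence fine loops separated by fewer than $k$ idle steps form a fine sequence. The generating function of fine sequences therefore diverges at $z$, and $\bar\lambda>\lambda$.
\end{IEEEproof}

Explicit asymptotically optimal codes were asked for in~\cite{YYS}. We obtain them by enumerative coding~\cite{Cover}.

\begin{construction}
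\label{con:code}
Take one sequence from each equivalence class of closed sequences of length $n$.
\end{construction}

\begin{theorem}
\label{th:explicit}
Fix $q,k,\ell$. Construction~\ref{con:code} corrects any number of duplications and has size $\Omega(M(n))$. Its codewords can be chosen so that encoding and decoding take polynomial time. Also, $\rate$ can be computed to within $2^{-m}$ in time polynomial in $m$.
\end{theorem}

\begin{IEEEproof}
The codewords have distinct nuclei. The sequences $\bo\bx\bo$ show that there are at least $q^{-2K}a_{n-3K}=\Omega(\lambda^n)$ of them.

Let $\nu$ be a label word without $0^k$. For each state $w$, let $v_\nu(w)$ be the least number of steps in a walk from $\bo$ to $w$ whose labels reduce to $\nu$, or $\infty$ if no such walk has at most $n$ steps. If $\nu y$ also has no $0^k$, the words reducing to it are those reducing to $\nu$, followed by $y$ and any number of blocks $0^k$. So $v_{\nu y}$ is computable from $v_\nu$ and $y$. There are at most $(n+2)^{q^K}$ vectors $v_\nu$. Thus the words $\nu$ of length at most $n$ are the paths from the root in an acyclic graph of polynomial size, whose vertices record $v_\nu$, $|\nu|$, and the number of trailing zeros.

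The codewords correspond to the words with $v_\nu(\bo)\leq n-K$ and $|\nu|\equiv n-K\pmod k$. Path counting ranks and unranks these words. The encoder finds a shortest closed walk for $\nu$ and appends idle steps. The decoder computes the nucleus, cancels its known ends, and ranks $\nu$.

Path counting also gives $b_0,\dots,b_n$, and then $p_1,\dots,p_n$ from $P=1/T-1/B$. Truncating $P$ at degree $n$ moves the root by $O((\gamma/\lambda)^n)$.
\end{IEEEproof}

For $\ell=2$ the rate is the capacity of a simple constraint.

\begin{theorem}
\label{th:two}
Let $\ell=2$ and let $k$ be odd. Then $\lambda$ is the growth rate of the fine sequences with no $2$-periodic factor of length $3k+1$. For $k=1$, it is the positive root of $x^3-(q-2)x^2-(2q-3)x-(q-1)$.
\end{theorem}

\begin{IEEEproof}
Shortest members obey the constraint, since such a factor may be shortened by $2k$ letters. It remains to show that two distinct equivalent sequences cannot both obey it. Say their first skip is an X-skip. If it ends at equal states, then $\bx$ is not fine. Otherwise, both states are $2$-periodic by Lemma~\ref{lem:align}(1),(3), and a match from them would have label $0$. But the unread labels of $\bx'$ do not begin with $0$, so a second X-skip follows. Then $\bx$ has $2k$ zero labels following a $2$-periodic state, which gives the forbidden factor.

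For $k=1$ the forbidden factors are $aaa$ and $abab$. Cut a sequence each time its last letter differs from both preceding letters. The pieces have generating function $(1+z)((q-2)z+(q-1)z^2)$, which gives the cubic.
\end{IEEEproof}

\begin{remark}
The arXiv version of~\cite{YYS} states that $\mathsf{R}_{1,\ell}=\log_q(q-1)$. Its proof replaces $\sz_a-\sz_b$ by $a-b\in\Z_q$, which merges distinct nuclei once zeros are deleted. For $q=2$ the true rate is positive for all $\ell\geq2$, by Theorem~\ref{th:exact}. For $q=4$ and $\ell=2$ it is about $0.9267$, rather than $0.7925$.
\end{remark}

We now estimate the loss $1-\rate$. For the rest of this section $q$ is fixed, and implied constants depend only on $q$. Put
\[
\kappa=\frac{2q-1}{q^2},\quad\rho=\frac{q^2+q-1}{q^5},\quad\eta=1+\frac{(q-1)^3}{(q^2+q-1)^2},\quad r=\max(2k-\ell,0),\quad\Pi=k^{1-q}\rho^k\eta^r.
\]
One checks that $1/q\leq\kappa\leq3/4$, $1<q^3\rho\leq5/4$ and $\eta\leq13/12$. Consequently,
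\begin{equation}
\label{eq:small}
\rho^k\eta^r=q^{-k-\ell}(q^3\rho)^k(\eta/q)^r\leq0.98^k\,q^{-k-\ell}\qquad\text{if }\ell\leq1.6k.
\end{equation}
Call a quantity \emph{negligible} if it is $O(e^{-c\sqrt k}(q^{-k-\ell}+\Pi))$ for some $c=c(q)>0$. For example, $q^{-3k+\sqrt k}$ is negligible. So is a sum of $k^{O(1)}$ uniformly negligible terms.

Let the letters $x_i$, $i\in\Z$, be independent and uniform. A \emph{repeat at $p$} is the event $y_p=\dots=y_{p+k-1}=0$. It \emph{forces} each of $x_p,\dots,x_{p+k-1}$, meaning that the letter is a prescribed function of earlier letters. Each forced letter costs a factor $1/q$ in probability.

The \emph{cell} $i$ has four \emph{corners} $i$, $i-k$, $i-\ell$, $i-k-\ell$. It \emph{holds} if $d_i=d_{i-k}$, that is, if
\[(x_i=x_{i-k}\text{ and }x_{i-\ell}=x_{i-k-\ell})\quad\text{or}\quad(x_i=x_{i-\ell}\text{ and }x_{i-k}=x_{i-k-\ell}).\]
Since $y_i-y_{i-1}=d_i-d_{i-k}$, there is a repeat at $0$ exactly when the cells $1,\dots,k-1$ hold and $d_0+\dots+d_{k-1}=0$.

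For $1\leq i<\min(k,\ell)$, a repeat at $0$ implies the event $F_i$ that $x_{i-k-\ell}\in\{x_{i-k},x_{i-\ell}\}$. This event concerns only the state at $0$. The positions $i-k-\ell$ and $i-\min(k,\ell)$ appear in none of $F_1,\dots,F_{i-1}$, so
\begin{equation}
\label{eq:feasible}
\Pr(F_1\cap\dots\cap F_j)\leq\kappa^j\qquad\text{for }j<\min(k,\ell).
\end{equation}

\begin{lemma}
\label{lem:two}
Let $h(s)$ be the probability of repeats at both $0$ and $s$.
\begin{enumerate}
\item If $\ell\leq1.6k$ and $s\geq\max(k,\ell)$, then $h(s)$ is negligible.
\item If $\ell\geq1.6k$ and $s\geq\min(\ell,2k)$, then $h(s)$ is at most $O(\Pi e^{-c|s-\ell|})$ plus a negligible term, for some $c=c(q)>0$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
We may assume that $k$ is large. Write $g=\ell-k$ and $u=s-\ell$.

\textbf{Case 1:} $\ell\leq k$. The repeats force $2k$ letters. By~\eqref{eq:feasible}, $h(s)\leq q^{-2k}\kappa^{\ell-1}\leq q^{-k-\ell}\kappa^{k-1}$.

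\textbf{Case 2:} $k<\ell\leq1.5k$. The cells $[1,k-1]$ and the cells $[s+1,s+k-1]$ are independent given the letters in $J=[s+1-k-\ell,k-1]$. The reflection $i\mapsto u-i$ preserves $J$ and exchanges the two families of cells. Also $J\subseteq[1-k,k-1]$. By the Cauchy--Schwarz and Jensen inequalities, $h(s)\leq\E f^2$, where $f$ is the probability that the cells $[1,k-1]$ hold given $\bx[1-k,k-1]$.

The corners outside this interval are distinct, so $f=\prod_{i=1}^{k-1}f_i$. For $i\leq g$, $f_i$ is $1/q$ if $x_i=x_{i-k}$, and $1/q^2$ otherwise. For $i>g$, $f_i$ is $1/q$ if $x_i\in\{x_{i-k},x_{i-\ell}\}$, and $0$ otherwise. Exposing the pairs $(x_{i-k},x_i)$ in order, and using $g\leq k/2$, we get
\[
\E f^2=\rho^g(\kappa/q^2)^{k-1-g}=O\big(q^{-k-\ell}(q^3\rho)^g\kappa^{k-g}\big)=O\big(q^{-k-\ell}(15/16)^{k/2}\big).
\]

\textbf{Case 3:} $\ell>1.5k$. Consider the cells in $A=[1,k]$ and $A'=[s+1,s+k]$. Two cells share a corner only if their difference is $g$, $k$, $\ell$ or $\ell+k$. For $i\in A$, let the \emph{unit} $U_i$ consist of cell $i$ and the cell of $A'$ congruent to $i+\ell$ modulo $k$. A unit $\{i,i+\ell\}$ is a \emph{domino}. There are $\min(|u|,k)$ other units, and in each of them the two cells share at most one corner.

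If $\ell\geq2k$, distinct units have no common corner. Suppose $\ell<2k$, so that $u\geq0$ and $k/2<g<k$. Each of $A$ and $A'$ has $r$ disjoint pairs of cells at difference $g$. Each such pair shares one corner, and \emph{links} some $U_i$ to $U_{i+g}$, with indices modulo $k$. The only other contacts between units are at difference $k$, from $A$ to $A'$. These occur only between two dominoes that are linked in both $A$ and $A'$.

An orbit of $i\mapsto i+g$ has $k/\gcd(k,g)$ units and $2r/\gcd(k,g)$ links. Since $2r<k$, the links do not close up around an orbit. Hence each connected component is either a doubly linked pair of units, or a path of units joined at single corners. Call the doubly linked pairs and the remaining single units \emph{pieces}. Events that are invariant under permutations of the alphabet, and share at most one position, are independent. So the pieces hold independently.

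To evaluate the pieces, suppose that invariant events $E_j$ are arranged in a cycle, each joined to the next at one position. Suppose that, given $E_j$, its two joints are equal with probability $(1+(q-1)\theta_j)/q$. Taking the trace of a product of $q$-ary symmetric channels gives
\[\Pr\Big(\bigcap_jE_j\Big)=\Big(1+(q-1)\prod_j\theta_j\Big)\prod_j\Pr(E_j).\]
A cell has probability $\kappa/q$, and its corners at distance $k$ or $\ell$ have $\theta=(q-1)/(2q-1)$. Let $G=1+(q-1)\theta^2$. The pieces are as follows.
\begin{itemize}
\item A domino has probability $(\kappa/q)^2G=\rho$. Any other unit has probability $\rho/G$.
\item Two doubly linked dominoes $U_i,U_{i+g}$ share exactly the positions $i-k$ and $i-k+\ell$. Given either domino, these are equal with probability $(2q-1)/(q^2+q-1)$. So the pair has probability $\rho^2\eta$. There are at most $r$ such pairs.
\item Any other doubly linked pair is the cycle of cells $i,\,i+g,\,i+2\ell,\,i+\ell+k$, or consists of four independent cells. Its probability is at most $(\kappa/q)^4(1+(q-1)\theta^4)\leq\rho^2/G$.
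\end{itemize}
The two repeats imply that all the cells hold, except possibly $k$ and $s+k$. Discarding the pieces that contain these two cells, we obtain
\begin{equation}
\label{eq:cells}
h(s)=O\big(\rho^k\eta^rG^{-\min(|u|,k)/2}\big).
\end{equation}
This is negligible if $|u|>k/10$, and by~\eqref{eq:small} also if $\ell\leq1.6k$.

Otherwise, at least $k/10$ dominoes are \emph{free}, that is, share no corner with another unit. For $\ell<2k$, take the $U_i$ with $r+u<i\leq g$. The repeats also require
\[\Big(\sum_{i=0}^{k-1}d_i,\ \sum_{i=s}^{s+k-1}d_i\Big)=(0,0).\]
Condition on the retained pieces holding, and on all letters outside the retained free dominoes. These dominoes contribute i.i.d.\ vectors $(d_i,d_{i+\ell})$ of mean zero. Their support contains every $(\sz_a-\sz_b,0)$ and $(0,\sz_a-\sz_b)$, and generates a lattice of rank $2(q-1)$. Lemma~\ref{lem:llt} therefore improves~\eqref{eq:cells} by a factor $O(k^{1-q})$.
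\end{IEEEproof}

Two repeats at distance $\ell$ can hide a transposition. This gives a new upper bound on the rate.

\begin{lemma}
\label{lem:swap}
We have $1-\rate=\Omega(\Pi)$ if $\ell\geq2k$, and also if $\ell\geq1.6k$ and $k$ is large.
\end{lemma}

\begin{IEEEproof}
Let $\delta=\sz_0-\sz_1$, and let $\cE$ be the event
\[(x_0,x_1)=(1,0),\qquad(y_0,\dots,y_k)=(0^k,\delta),\qquad(y_\ell,\dots,y_{\ell+k})=(0^k,-\delta).\]
Exchanging $x_0$ and $x_1$ adds $\delta$ to $R_0$, subtracts $\delta$ from $R_\ell$, and changes no other read. The two displayed blocks become $(\delta,0^k)$ and $(-\delta,0^k)$, so the nucleus is unchanged. Hence the lexicographically least sequence of length $n$ with a given nucleus contains no translate of $\cE$.

The translates of $\cE$ by $0,\dots,k-1$ are mutually exclusive. Their union depends only on the positions $[1-k,2k-1]+\{-\ell,0,\ell\}$. This set meets at most $30k$ of its translates, so $(1-o(1))n/(30k)$ disjoint translates of it fit in $[n]$. Thus
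\[M(n)\leq q^n\big(1-k\Pr(\cE)\big)^{(1-o(1))n/(30k)},\]
and $1-\rate\geq\Pr(\cE)/(30\ln q)$. It remains to show that $\Pr(\cE)=\Omega(\Pi)$.

Let $k$ be large, and use the pieces of the previous proof with $s=\ell$. They are $r$ pairs of dominoes and $k-2r\geq k/5$ free dominoes, on disjoint sets of positions. In the pieces containing $U_1$ and $U_k$, set $x_0=1$ and all other letters to $0$. Require all other pieces to hold. This has probability $\Omega(\rho^k\eta^r)$. Now all cells except $k$ and $\ell+k$ hold, $(d_0,d_\ell)=(-\delta,\delta)$, and $d_k=d_{\ell+k}=0$. So $\cE$ occurs if the vectors $(d_i,d_{i+\ell})$ of the other pieces sum to $(\delta,-\delta)$. By Chebyshev's inequality, the pairs contribute $O(\sqrt k)$ with probability at least $1/2$. By Lemma~\ref{lem:llt}, the free dominoes then supply the required sum with probability $\Omega(k^{1-q})$.

For bounded $k$ and $\ell\geq2k$, the event $\cE$ depends on $6k$ letters. It occurs if the letters at $-\ell,k-\ell,0,\ell,k+\ell$ are $1$ and the others are $0$. So $\Pr(\cE)\geq q^{-6k}=\Omega(1)$.
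\end{IEEEproof}

For the lower bound on the rate we use the Local Lemma, as does~\cite{YYS}. There, every repeat is forbidden. The next lemma shows that it is enough to forbid much rarer events.

\begin{lemma}
\label{lem:patterns}
For large $k$ there is a family of events, called patterns, with the following properties.
\begin{enumerate}
\item Each pattern depends on $k^{O(1)}$ positions.
\item Their probabilities sum to at most $(q-1)q^{-k-\ell}+O(\Pi)$ plus a negligible term.
\item For some $n_0=n_0(q,k,\ell)$, if two distinct equivalent sequences of equal length agree in their last $n_0$ letters, then one of them contains a translate of a pattern.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $D$ be the least integer with $\kappa^D\leq q^{-3k}$, and let $H=3D+3k=O(k)$. Let $W=H$ if $\ell>10H$, and $W=20k\ell$ otherwise, so that $W=O(k^2)$. We always include the following patterns, each of probability at most $q^{-3k}$.
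\begin{itemize}
\item[(P1)] $x_0=x_\ell=\dots=x_{3k\ell}$.
\item[(P2)] Three disjoint repeats at given positions in $[0,W]$.
\end{itemize}
Further patterns are added below. Suppose that $\bx,\bx'$ are as in the third property and avoid all patterns. Shift indices so that their first skip starts at $(0,0)$. Then $x_j=x'_j$ for $j<0$, and $x_0\neq x'_0$. For large $n_0$, all the positions used below exist.

\textbf{Case 1:} $\ell>10H$. We add these patterns.
\begin{itemize}
\item[(P3)] Two repeats at distance $a\ell+u$, where $a\in[3k]$ and $|u|\leq2H$.
\item[(P4)] For a given $\tau\in\{\pm k,\pm2k\}$, $x_{i-\ell}\in\{x_i,x_{i-\ell-\tau}\}$ for all $i\in[D]$.
\end{itemize}
Lemma~\ref{lem:two} bounds the total probability of (P3). Each pattern (P4) has probability $\kappa^D$, as we see by exposing the pairs $(x_{i-\ell},x_i)$ in the direction of $\tau$.

An \emph{excursion} is a part of the alignment that leaves the diagonal at $(p,p)$ and first returns at $(p^*,p^*)$. It \emph{covers} $[p,p^*-1]$ and contains repeats of both sequences. By Lemma~\ref{lem:align}(2), for an uncovered position $j\geq0$,
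\begin{equation}
\label{eq:column}
x_j\neq x'_j\iff x_{j-\ell}\neq x'_{j-\ell},\qquad\text{and in that case }x_j=x_{j-\ell}.
\end{equation}

We claim by induction that every excursion with $p\leq3k\ell$ has $p^*\leq p+H$. First, the sequences agree on $[p-\ell,p-\ell+H]$. Otherwise, \eqref{eq:column} traces a disagreement back, in multiples of $\ell$, to an earlier excursion. One of its repeats and the repeat at $p$ then form (P3).

Now follow the excursion while it stays in $[p,p+H]^2$. By (P2), it has at most two skips of each kind. So it has at most three runs of matches, each with a constant offset $\tau=i-i'\in\{\pm k,\pm2k\}$. At each match, either $x_i=x_{i-\ell}$ or $x_{i-\ell}=x'_{i'-\ell}=x_{i-\ell-\tau}$. By (P4), each run is shorter than $D$. Each coordinate thus advances by less than $3D+2k=H-k$, so the excursion cannot leave the square. This proves the claim.

If an excursion covered $a\ell$ for some $a\in[3k]$, then one of its repeats and the repeat at $0$ would form (P3). So~\eqref{eq:column} applies at $\ell,2\ell,\dots,3k\ell$. Since $x_0\neq x'_0$, we obtain (P1), a contradiction.

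\textbf{Case 2:} $\ell\leq10H$. We add these patterns.
\begin{itemize}
\item[(P5)] Two repeats at a distance in $[\max(k,\ell),W]$.
\item[(P6)] $\bx[-K,k-1]$ is $k$-periodic and $x_k\neq x_0$.
\end{itemize}
Lemma~\ref{lem:two} bounds the total probability of (P5), and (P6) has probability $(q-1)q^{-k-\ell}$.

Let $\Gamma$ be the part of the alignment from $(0,0)$ to the next point $(I,I')$ with equal states. It begins and ends with a skip. By Lemma~\ref{lem:align} and (P1), its runs of matches are shorter than $3k\ell$. Five skips would give (P2). Hence $I,I'\leq W$, and by (P2) there are at most two skips of each kind. Up to exchanging the sequences, the order of the skips is one of
\[\text{X},\quad\text{XX},\quad\text{YX},\quad\text{XXY},\quad\text{XYX},\quad\text{YXX},\quad\text{YYXX},\quad\text{XYXY},\quad\text{XYYX}.\]

In type X, the factor $\bx[-K,k-1]$ is $k$-periodic. Extending it to the right gives (P2) or (P6).

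In types XYXY and XYYX, the third skip starts at a point $(p,p)$ with $p\geq k$. If $p\geq\ell$, the sequence with the repeat at $0$ contains (P5). Suppose $p<\ell$. Since $y_p\neq y'_p$, Lemma~\ref{lem:align}(1) gives $d_p\neq d'_p$, and so $x_p\neq x'_p$. The final states agree, so $p<I-K$, that is, $I-k\geq p+\ell$. Then the sequence with the repeat at $I-k$ contains (P5).

By (P5), the types XX, XXY, XYX and YXX require $\ell>k$, and XYX also requires $I-k<\ell$. For each path $\Gamma$ that is still possible, we add one more pattern $E_\Gamma$. It says that some $\bx'[-K,I'-1]\neq\bx[-K,I-1]$ follows $\Gamma$ together with $\bx$, in the sense of Lemma~\ref{lem:align}, with equal states exactly at the two ends. This gives the contradiction. There are $k^{O(1)}$ such paths, so it remains to show that each $\Pr(E_\Gamma)$ is negligible. With $\tau=I-I'$, we have on $E_\Gamma$
\begin{equation}
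\label{eq:end}
x_j=x'_{j-\tau}\qquad\text{for }j\in[I-K,I-1].
\end{equation}

\emph{Type XYX.} Here $\tau=k$ and $I-K\leq0$. So~\eqref{eq:end} gives $x_j=x_{j-k}$ for $j\in[0,k-1]$. As the cells $[1,k-1]$ hold, the same is true for $j\in[1-\ell,k-1-\ell]$. Together with the last repeat, this forces $3k-1$ distinct letters. Hence $\Pr(E_\Gamma)\leq q^{1-3k}$.

\emph{Types YX, YYXX, XX and YXX.} Here every match has offset $i-i'<\tau$. If $\tau=0$, then $I-K>0$ because the sequences differ. We claim that all $K$ letters $x_j$ in~\eqref{eq:end} are forced. If $j<\tau$, then $\tau>0$ and $x_j=x_{j-\tau}$. If $y_j$ is skipped, then $y_j=0$ forces $x_j$. If $y_j$ is matched at $(j,j')$, then $j-\tau<j'$. In that case $x'_{j-\tau}$ is determined by the initial state and the labels already read, and so by the letters of $\bx$ before $j$. This proves the claim.

We gain a further factor from the positions before $I-K$. The first skip implies the events $F_i$ for the common initial state. If $\tau=0$, the first skip is a Y-skip. Then Lemma~\ref{lem:align}(3) shows that this state is also constant on a residue class modulo $\ell$. Hence
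\[\Pr(E_\Gamma)\leq q^{-K}\min\big(\kappa^{\min(k,\ell)-1},\ \ell q^{1-\lfloor K/\ell\rfloor}\big).\]
This is negligible: use the first term if $\ell\geq\sqrt k$, and the second otherwise.

If $\tau>0$, then $\ell>k$ and $I\geq2k$. So $F_1,\dots,F_r$ concern only positions before $I-K$, and $\Pr(E_\Gamma)\leq q^{-K}\kappa^r$. This is negligible if $r\geq\sqrt k$. Otherwise it is at most $q^{1-3k+\sqrt k}$, which is negligible too.

\emph{Type XXY.} Reversing both sequences reverses and negates their labels. This turns $E_\Gamma$ into an event of type YXX with the same probability.
\end{IEEEproof}

\begin{theorem}
\label{th:main}
For every $q\geq2$ there are $c_1,c_2>0$ such that, for all $k\geq1$ and $\ell\geq2$,
\[c_1\big(q^{-k-\ell}+\Pi\big)\leq1-\rate\leq c_2\big(q^{-k-\ell}+\Pi\big).\]
Moreover, let
\[\beta_q=2-\frac{\ln(q^3\rho)}{\ln(q/\eta)}.\]
If $\epsilon>0$ is fixed, $k\to\infty$ and $\ell\leq(\beta_q-\epsilon)k$, then
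\[1-\rate=(1+o(1))\frac{q-1}{\ln q}\,q^{-k-\ell}.\]
\end{theorem}

\begin{IEEEproof}
Since $\bar\lambda=q-(q-1)\bar\lambda^{-K}\leq q-(q-1)q^{-K}$, Corollary~\ref{cor:strict} gives, as in~\cite{YYS},
\begin{equation}
\label{eq:low}
(1-\rate)\ln q\geq(q-1)q^{-k-\ell}.
\end{equation}
Together with~\eqref{eq:small} and Lemma~\ref{lem:swap}, this proves the lower bound for all but finitely many pairs $(k,\ell)$. For those pairs, \eqref{eq:low} suffices after decreasing $c_1$.

The upper bound is trivial for bounded $k$, so let $k$ be large. Suppose the patterns of Lemma~\ref{lem:patterns} have probabilities $\pi_j$ with sum $S$, and each depends on at most $w=k^{O(1)}$ positions. As $S$ is exponentially small in $k$, we have $\zeta:=4w^2S=o(1)$. Give each translate of pattern $j$ inside $[n]$ the weight $(1+\zeta)\pi_j$. An event shares positions with at most $w^2$ translates of each pattern, and
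\[(1+\zeta)\big(1-w^2(1+\zeta)S\big)\geq(1+\zeta)(1-\zeta/2)\geq1.\]
By Lemma~\ref{lem:lll}, at least $q^n\prod_j(1-(1+\zeta)\pi_j)^n$ sequences avoid all patterns. Fix their first $K$ letters and last $\max(n_0,K)$ letters in the most popular way, losing a factor independent of $n$. By Lemma~\ref{lem:patterns}, the remaining sequences have distinct nuclei. Hence
\begin{equation}
\label{eq:up}
(1-\rate)\ln q\leq(1+o(1))S\leq(1+o(1))(q-1)q^{-k-\ell}+O(\Pi).
\end{equation}

Finally, for $\ell\leq2k$ we have $\Pi q^{k+\ell}=k^{1-q}(q/\eta)^{\ell-\beta_qk}$. This tends to $0$ when $\ell\leq(\beta_q-\epsilon)k$, and then~\eqref{eq:low} and~\eqref{eq:up} match.
\end{IEEEproof}

\begin{remark}
Numerically, $\beta_2\approx1.659$, $\beta_3\approx1.806$ and $\beta_4\approx1.869$. For $\ell\geq(\beta_q+\epsilon)k$, the loss exceeds the bound~\eqref{eq:low} by a factor exponential in $k$. Beyond $\ell=2k$, a longer window changes the loss by at most a constant factor. For $q=4$ it is then $\Theta(k^{-3}(19/1024)^k)$.
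\end{remark}

Table~\ref{tab:summary} collects the results of this section.

\begin{table}[ht]
\caption{The optimal rate for an unbounded number of duplications}
\label{tab:summary}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l}
\hline\hline
Range & Result & Reference\\
\hline
all $k,\ell$ & $\rate=\log_q\lambda$, where $P(1/\lambda)T(1/\lambda)=1$ & Theorem~\ref{th:exact}\\
$\ell|k$ & $\rate=\log_q\bar\lambda$ & \cite{YYS}\\
$\ell\nmid k$ & $\rate<\log_q\bar\lambda$ & Corollary~\ref{cor:strict}\\
all $k,\ell$ & $1-\rate=\Theta(q^{-k-\ell}+k^{1-q}\rho^k\eta^{r})$ & Theorem~\ref{th:main}\\
$\ell\leq(\beta_q-\epsilon)k$, $k\to\infty$ & $1-\rate\sim(q-1)q^{-k-\ell}/\ln q$ & Theorem~\ref{th:main}\\
\hline\hline
\end{tabular}
\end{table}

\section{Correcting a Constant Number of Errors}
\label{sec:bounded}

Codes with redundancy at most $t\log_qn+O(1)$ exist for all $k$ and $\ell$~\cite[Section IV]{YYS}. The converse given there adapts the packing argument of~\cite{KT}. It assumes $\ell|k$ so that deleting any $0^k$ from the derivative leaves a valid read vector. The same argument works in general if we use only some of the deletions.

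\begin{theorem}
\label{th:bounded}
For all fixed $q,k,\ell,t$, the optimal redundancy of a code of length $n$ correcting $t$ duplications is $t\log_qn+O(1)$.
\end{theorem}

\begin{IEEEproof}
Only the converse is needed. Cut each sequence into blocks of length $K+k+1$, and call a block \emph{good} if it equals $0^{K+k}1$. By Hoeffding's inequality, for some $\alpha>0$ all but $q^ne^{-\Omega(n)}$ sequences have at least $\alpha n$ good blocks.

In such a sequence, choose $t$ good blocks and delete $k$ zeros from each. Distinct good blocks lie in distinct runs of zeros, and no run disappears. So we obtain at least $\binom{\lceil\alpha n\rceil}{t}$ distinct sequences of length $n-tk$.

Suppose that $\bu$ arises in this way from two codewords. By Lemma~\ref{lem:known}, each of their derivatives comes from that of $\bu$ by $t$ insertions of $0^k$. Making all $2t$ insertions gives an output reachable from both codewords by $t$ duplications. This is impossible, so
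\[|\mathcal{C}|\leq q^{n-tk}\Big/\binom{\lceil\alpha n\rceil}{t}+q^ne^{-\Omega(n)}=O(q^n/n^t).\]
\end{IEEEproof}

\section{Conclusion}
\label{sec:conc}

We determined the optimal rate for an unbounded number of duplications, and the optimal redundancy up to an additive constant for a fixed number of them, with no divisibility condition. In the first regime, the loss in rate is governed by periodic factors when $\ell/k<\beta_q$, and by hidden transpositions when $\ell/k>\beta_q$.

Three questions remain. We have no finite formula for $\lambda$ in general, and do not know whether it is always algebraic. Above the threshold, the closed-form estimate of the loss lacks its leading constant. Finally, the running times in Theorem~\ref{th:explicit} are polynomials whose degree grows quickly with $k$ and $\ell$, so practical encoders are still needed.

\end{document}
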